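\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\allowdisplaybreaks

\title{Identifying Counterfactual Placebo Incidence in HIV Prevention Trials by Randomizing the Dose of the Active Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
New agents for HIV pre-exposure prophylaxis (PrEP) can rarely be compared with placebo, so their absolute efficacy is judged against a counterfactual placebo incidence. Current estimates of this incidence rest on assumptions that link the trial to other populations, periods or studies. We show that it can instead be identified inside a trial in which everyone is assigned active PrEP. Participants on the active control are randomized to the standard dose or a higher dose, and drug levels are measured only in those who acquire HIV. If protection is a common, unknown, monotone function of drug level, and the levels that occur extend down to zero, these data identify the placebo incidence under arbitrary confounding between adherence and HIV risk. We construct a lower confidence bound that has guaranteed coverage at every sample size and converges to the placebo incidence with no smoothness conditions. For regular distributions of drug level, its error at each individual protection curve is within a factor of order $(\log\log n)^{1/2}$ of the best attainable by any design, adaptive or not, that never assigns less than the standard dose. This factor cannot be removed. The bound yields a finite-sample test of relative absolute efficacy that needs no external data and no constancy assumption.
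\end{abstract}

\section{Introduction}

Effective PrEP has made placebo-controlled HIV prevention trials hard to justify, and new agents are now randomized against an approved one. Such a trial compares two agents but does not say how many infections either prevents. Similar incidence in the two arms may mean that both agents worked, that neither did, or that few participants were exposed. To distinguish these explanations one needs the incidence that the participants would have had on placebo.

\citet{gao2024} developed a framework for trials augmented with such a counterfactual placebo. They test whether the new agent preserves a specified fraction of the efficacy of the active control, and they obtain much smaller sample sizes than a non-inferiority design requires. Their framework takes a consistent counterfactual estimate as given. Where that estimate should come from is the central difficulty; \citet{donnell2024} review the options. They include recency testing at screening \citep{gao2021}, placebo arms of other trials \citep{donnell2023}, markers of sexual exposure \citep{mullick2020}, transport of the effect of the active control \citep{he2023}, and proximal adjustment of external controls \citep{song2026}. The approach nearest to ours is that of \citet{glidden2021}, who combine drug levels measured in the trial with an adherence--efficacy relationship from earlier studies. All of these approaches import information from outside the randomized comparison.

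Drug levels within a trial seem to offer an internal alternative, since participants with very low levels are nearly unprotected. However, their HIV risk may differ from that of other participants. With a single dose, a decline of incidence with drug level can be explained equally well by protection or by confounding. Pharmacologists have addressed such confounding by using randomized dose as an instrument in exposure--response models \citep{wang2012}. In econometrics, \citet{dhf2015} and \citet{torgovitsky2015} showed that a binary instrument can identify a whole response function, by iterating the change in treatment that it induces until a fixed point is reached. Our identification argument uses their iteration idea, with zero drug as the fixed point. Their results concern continuous outcomes and treatment observed in everyone. Here the outcome is binary, the drug level is seen only in cases, and the target is the number of cases that were never seen.

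In this manuscript, we propose the active-controlled design with dose randomization (AC-DR). We show that it identifies the placebo incidence (Result~\ref{res:id}) and give a consistent lower confidence bound with finite-sample coverage (Result~\ref{res:cover}). We then determine, up to constants and an unavoidable iterated logarithm, how closely any placebo-free dosing design can bound this incidence, and we show that two doses achieve this limit (Results~\ref{res:upper} and~\ref{res:lower}). Finally, we test the hypothesis of \citet{gao2024} from trial data alone (Result~\ref{res:rae}) and show that coverage survives several departures from the model (Result~\ref{res:robust}). To our knowledge, neither the design nor these guarantees have appeared before. All proofs are in the appendices.

\section{Method}

\subsection{Dose-randomized design and assumptions}

Consider $n$ independent and identically distributed participants. Each is assigned to the standard dose of the active control ($Z=0$) with probability $\pi$, to $a>1$ times that dose ($Z=1$) with probability $\pi$, and otherwise to the experimental agent ($Z=E$). Here $0<\pi\le 1/2$, and $\pi<1/2$ whenever the experimental agent is to be evaluated. Incidence means the probability of infection during follow-up. We write $\lambda_P$, $\lambda_A$ and $\lambda_E$ for its values under placebo, the standard dose and the experimental agent.

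Let $Y^P=1$ if the participant would acquire HIV on placebo. For such a participant, let $X\in[-\infty,\infty)$ be the logarithm, to base $a$, of the drug level that the standard dose would produce at the transmitting exposure. The value $X=-\infty$ means no drug. Let $T\in(-\infty,\infty]$ be the least log level that would block that exposure. The threshold $T$ is never observed.

\begin{assumption}[Dose Randomization]\label{as:design}
Assignment is independent of $(Y^P,X,T)$. A participant assigned $a^z$ times the standard dose is infected if and only if $Y^P=1$ and $X+z<T$. The value of $X$ is recorded for participants infected while assigned to the active control.
\end{assumption}

Thus the dose is blinded and does not change behavior, and drug levels are proportional to dose. In the higher-dose arm, $X$ is the measured log level minus one.

\begin{assumption}[Common Protection Curve]\label{as:curve}
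Given $Y^P=1$, the variables $T$ and $X$ are independent, and $f(x)=\Pr(T>x\mid Y^P=1)>0$ for every real $x$.
\end{assumption}

The function $f$ is the relative risk at log level $x$. It is nonincreasing and right-continuous, with $f(x)\to f(-\infty)=1$ as $x\to-\infty$, and it is otherwise unknown. Write $g=-\log f$. Define
\[
m(B)=\Pr(Y^P=1,\ X\in B),
\]
so that $\lambda_P$ is the total mass of $m$. We place no restriction on $m$, so adherence and HIV risk may be related in any way. The incidence of infections with $X\in B$ under dose $a^z$ is
\begin{equation}\label{eq:mu}
\mu_z(B)=\int_B f(x+z)\,m(dx).
\end{equation}
A data-generating law $P$ is specified by $(m,f,\lambda_E)$.

\begin{remark}
When $X$ is a participant-level quantity, (\ref{eq:mu}) is a multiplicative structural model in the sense of \citet{robins1994}, with an arbitrary baseline risk at each value of $X$. The level can also be a property of the virus. For a broadly neutralizing antibody one may take $X=-\log_a \mathrm{IC}_{80}$ of the acquired virus, because protection appears to depend on the ratio of concentration to $\mathrm{IC}_{80}$ \citep{gilbert2022}. Host pharmacokinetics and time since infusion are then absorbed into $T$, and Assumption~\ref{as:curve} requires them to be unrelated to viral sensitivity.
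\end{remark}

The third assumption is needed for identification and consistency, but not for coverage.

\begin{assumption}[Full Range]\label{as:range}
The restriction of $m$ to $\R$ has no atoms, and its support is $(-\infty,b]$ for some real $b$, or is $\R$ (in which case $b=\infty$).
\end{assumption}

An atom at zero drug is allowed. Because $m$ and $\mu_0$ have the same null sets, Assumption~\ref{as:range} is a property of the observable distribution.

\subsection{Identification of the counterfactual placebo incidence}

The confounded measure $m$ cancels when the two doses are compared at the same value of $X$:
\[
\rho(x)=\frac{d\mu_1}{d\mu_0}(x)=\frac{f(x+1)}{f(x)}.
\]
The product $\prod_{k\ge1}\rho(x-k)$ telescopes to $f(x)$. Weighting each standard-dose case by $1/f(X)$ then recovers $\lambda_P$. We use a binned form of this calculation that needs no densities and can err only downward.

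For integers $l$ and $J\ge1$, put
\[
x_i=l+i/J,\qquad B_i=[x_i,x_{i+1})\quad(i\ge0),\qquad B_{-1}=[-\infty,l).
\]
The chain below bin $i$ is
\[
\Gamma(i)=\{j:\ 0\le j<i,\ j\equiv i \bmod (J+1)\}.
\]
A dose step spans $J$ bins, and the extra bin in each link allows for the width of the bins. With the convention $0/0=0$, define
\begin{equation}\label{eq:F}
F_{l,J}=\sum_{i\ge-1}F_i,\qquad F_i=\mu_0(B_i)\prod_{j\in\Gamma(i)}\frac{\mu_0(B_j)}{\mu_1(B_j)}.
\end{equation}

\begin{result}[Identification Without Placebo]\label{res:id}
Under Assumptions~\ref{as:design} and~\ref{as:curve}, $F_i\le m(B_i)$ for every $i$, and hence $F_{l,J}\le\lambda_P$. If Assumption~\ref{as:range} also holds, then
\[
\lambda_P=\lim_{l\to-\infty}\liminf_{J\to\infty}F_{l,J}=\sup_{l,J}F_{l,J}.
\]
In particular, $\lambda_P$ is identified.
\end{result}

\begin{remark}\label{rem:needed}
Each ingredient is needed. If only the standard dose is used, or if Assumption~\ref{as:curve} is dropped, the data are always compatible with $\lambda_P=\lambda_A$. If positive drug levels occur but are bounded away from zero, $\lambda_P<1$ is not identified. Even under all three assumptions there is no informative upper confidence bound, because protection could begin below every level observed. Inference is therefore one-sided, as for the functionals studied by \citet{donoho1988}. A lower bound on $\lambda_P$ is what a claim of efficacy requires.
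\end{remark}

\subsection{Finite-sample lower confidence bound}

Let $N_{zj}$ be the number of infections in arm $z\in\{0,1\}$ with $X\in B_j$. Substituting these counts into (\ref{eq:F}) gives products of unstable ratios. We instead estimate the power $F_{l,J}^q$ by a statistic whose mean is never too large, and apply Markov's inequality.

For integers $N\ge0$ and $s$, where $s$ may be negative, let
\[
N^{[s]}=\frac{N!}{(N-s)!}\quad\text{if } s\le N,\qquad N^{[s]}=0\quad\text{otherwise}.
\]
For a cell $c=(z,j)$, let $e_c(i)$ be the exponent of $\mu_z(B_j)$ in $F_i$. That is, $e_{(0,j)}(i)=1$ for $j\in\Gamma(i)\cup\{i\}$, $e_{(1,j)}(i)=-1$ for $j\in\Gamma(i)$, and all other exponents are zero. For an integer $1\le q\le n$, define
\begin{equation}\label{eq:U}
U_{l,J,q}=\sum_{i_1,\dots,i_q\ge-1}\ \prod_c N_c^{[e_c(i_1)+\cdots+e_c(i_q)]},
\qquad
L_{l,J,q}(\alpha)=\frac1\pi\left(\frac{\alpha\,U_{l,J,q}}{n^{[q]}}\right)^{1/q}.
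\end{equation}
Only finitely many summands are nonzero, and Appendix~\ref{app:cover} gives a polynomial-time recursion for the sum. For $q=1$, each ratio in (\ref{eq:F}) is replaced by $N_{0j}/(N_{1j}+1)$, the device of \citet{chapman1951} for capture--recapture data.

To choose $(l,J,q)$ from the data, let $u_n=\lfloor\frac12\log_2 n\rfloor$ and $\omega(t)=2/\{3(|t|+1)(|t|+2)\}$, which sums to one over the integers. Put
\[
\omega_{l,J,q}=\omega(l)\,\omega(\log_2J-u_n)\,\omega(\log_2q-u_n).
\]
The proposed bound is
\begin{equation}\label{eq:L}
L=\max_{l,J,q}L_{l,J,q}(\alpha\,\omega_{l,J,q}),
\end{equation}
where $|l|\le n$, and $J$ and $q$ range over the powers of two in $[1,n]$.

\begin{result}[Coverage and Consistency]\label{res:cover}
Under Assumptions~\ref{as:design} and~\ref{as:curve}, for every $n$,
\[
\Pr(L\le\lambda_P)\ge1-\alpha.
\]
If Assumption~\ref{as:range} also holds, then $L\to\lambda_P$ in probability as $n\to\infty$.
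\end{result}

Coverage also holds for any other prespecified family of triples with weights summing to at most one, including a single triple. A limit of quantification is accommodated by using only values of $l$ above it.

\subsection{Optimality among placebo-free designs}

Precision depends on how many placebo infections would occur at positive levels too low to be protective. Let $M(x)=m\{(-\infty,x]\}$, which excludes the atom at zero drug, and define
\begin{equation}\label{eq:r}
r_n(P)=\inf_{x\in\R}\max\left[g(x),\ \{nM(x)\}^{-1/2}\right].
\end{equation}
The first term is the error from treating levels below $x$ as unprotected. The second is the relative sampling error of the infections at those levels.

For $K\ge4$, let $\cP_K$ be the set of laws that satisfy Assumptions~\ref{as:design}--\ref{as:range} with $|b|\le K$, $\lambda_P\le1/2$, $M(b)\ge1/K$ and $f(b)\ge1/K$, and for which $M$ has a density $M'$ with
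\begin{equation}\label{eq:reg}
1/K\le M'(x)/M(x)\le K\qquad(x\le b).
\end{equation}
Condition (\ref{eq:reg}) says that the distribution function of positive drug levels grows like a power of the level, with an exponent that may vary within fixed limits. The density need not be continuous, and $f$ may have jumps and flat stretches. For $P\in\cP_K$, let
\[
r_n^+(P)=\inf_{x\le b}\max\left[g(x),\ \left\{\frac{\log(e+|x|)}{nM(x)}\right\}^{1/2}\right].
\]

\begin{result}[Precision of the AC-DR Design]\label{res:upper}
For $\alpha,\beta\in(0,1)$ there is a constant $C=C(K,\pi,\alpha,\beta)$ such that, for every $n\ge16$ and $P\in\cP_K$, with probability at least $1-\beta$,
\[
\lambda_P-L\le C\min\left\{r_n^+(P),\ (\log\log n)^{1/2}\,r_n(P)\right\}.
\]
\end{result}

The bound $L$ uses no knowledge of $K$, $m$ or $f$. To see whether a more elaborate trial could do better, call a design \emph{placebo-free} if it assigns each participant in turn to the experimental agent or to a dose $a^z$ with real $z\ge0$, and records the data described in Assumption~\ref{as:design}. Assignments may be randomized and may depend on all earlier outcomes. Call a lower bound \emph{valid} if it has coverage at least $1-\alpha$ under every law satisfying Assumptions~\ref{as:design} and~\ref{as:curve}.

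\begin{result}[Limits of Placebo-Free Designs]\label{res:lower}
For each $n$, let $\widetilde L$ be a valid lower bound from a placebo-free design with $n$ participants.
\begin{enumerate}
\item[(a)] For every $P$ with $\lambda_P\le1/2$ and $m(\R)>0$,
\[
P\left[\lambda_P-\widetilde L\ge m(\R)\{1-e^{-r_n(P)/4}\}\right]\ge\frac45-\alpha.
\]
\item[(b)] There are laws $P_n\in\cP_4$ such that
\[
P_n\left\{\lambda_P-\widetilde L\ge\tfrac1{17}(\log\log n)^{1/2}\,r_n(P_n)\right\}\ge1-\alpha-o(1).
\]
\end{enumerate}
\end{result}

Part (a) holds at each individual law, in the spirit of the local benchmarks of \citet{cai2015}. It applies even to a design tailored to the true $P$. Together with Result~\ref{res:upper}, it shows that additional doses and adaptive assignment can reduce the error by at most a factor of order $(\log\log n)^{1/2}$. Part (b) shows that every procedure loses this factor somewhere. A similar price for searching over scales is familiar from adaptive testing \citep{spokoiny1996}.

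\subsection{Testing the relative absolute efficacy hypothesis}

The relative absolute efficacy of \citet{gao2024} is $RAE=\log(\lambda_P/\lambda_E)/\log(\lambda_P/\lambda_A)$. For a preservation fraction $\gamma\in[0,1)$, we test
\[
H_0:\Delta\le0\quad\text{vs.}\quad H_a:\Delta>0,\qquad \Delta=\lambda_P^{1-\gamma}\lambda_A^{\gamma}-\lambda_E.
\]
When $\lambda_A<\lambda_P$, $H_0$ is the hypothesis $RAE\le\gamma$. In our model $\lambda_A\le\lambda_P$ always holds, so $H_a$ implies that the experimental agent is better than placebo.

Compute $L$ at level $\alpha/3$. Let $\lambda_A^L$ and $\lambda_E^U$ be the one-sided Clopper--Pearson lower and upper limits, each at level $\alpha/3$, from arms $0$ and $E$. We reject $H_0$ if
\begin{equation}\label{eq:test}
\lambda_E^U<L^{1-\gamma}(\lambda_A^L)^\gamma.
\end{equation}

\begin{result}[RAE Hypothesis in the AC-DR Design]\label{res:rae}
Under Assumptions~\ref{as:design} and~\ref{as:curve}, test (\ref{eq:test}) has type-1 error at most $\alpha$ for every $n$. If Assumption~\ref{as:range} also holds, its power tends to one at every alternative. Moreover, there is a constant $C=C(K,\pi,\alpha,\beta,\gamma)$ such that, for $n\ge16$ and $P\in\cP_K$:
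\begin{enumerate}
\item[(a)] the power is at least $1-\beta$ if $\Delta\ge C\,r_n^+(P)$;
\item[(b)] every level-$\alpha$ test from a placebo-free design has power at most $\alpha+1/5$ if $\Delta\le\min\{r_n(P),1\}/C$.
\end{enumerate}
\end{result}

\subsection{Robustness against violation of assumptions}

Coverage rests on the inequality $F_{l,J}\le\lambda_P$, which holds beyond the model used for identification.

\begin{result}[Coverage Under Weaker Assumptions]\label{res:robust}
The coverage statement of Result~\ref{res:cover} holds under each of the following modifications.
\begin{enumerate}
\item[(a)] \emph{Heterogeneous protection.} Assumption~\ref{as:curve} is replaced by the condition that $f(t\mid x)=\Pr(T>t\mid Y^P=1,X=x)$ is positive, and that $f(t\mid x')/f(t\mid x)$ is nonincreasing in $t$ for all real $x\le x'$.
\item[(b)] \emph{Measurement error.} The recorded level is $X^*$, with $|X^*-X|\le\delta$ for a known $\delta$, and $X^*=-\infty$ when $X=-\infty$. Assumptions~\ref{as:design} and~\ref{as:curve} hold with $(X,X^*)$ in place of $X$ in their independence statements. The modulus $J+1$ in $\Gamma(i)$ is replaced by $J+1+\lceil2\delta J\rceil$.
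\item[(c)] \emph{Repeated exposures.} Each participant has a random finite sequence of exposures that would transmit without PrEP, with log levels $X_1,X_2,\dots$ under the standard dose. Their thresholds have survival function $f$ and are independent of one another and of the sequence. Assignment is independent of all these variables, and only the first infection is recorded. The target $\lambda_P$ is replaced by the expected number of such exposures.
\end{enumerate}
\end{result}

Part (a) allows participants with higher drug levels to be easier to protect. Part (c) shows that the faster depletion of high-risk participants in the standard-dose arm works in the conservative direction. Its target is a cumulative rate, which is close to the cumulative incidence when repeated transmitting exposures are rare.

\section{Illustrations}

\subsection{Attainable precision}

The following cases are for laws in $\cP_K$. Suppose first that some range of positive drug levels gives no protection, so that $g(x)=0$ for some $x$. Then $r_n$ and $r_n^+$ are both of order $n^{-1/2}$. The bound attains the rate of a placebo arm without knowing where protection begins.

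Suppose next that the relative risk at level $w$ is the Hill curve $1/\{1+(w/w_{50})^H\}$, and that the proportion of placebo infections with level in $(0,w]$ is of order $w^\kappa$. Balancing the two terms in (\ref{eq:r}) gives
\[
r_n\asymp n^{-H/(2H+\kappa)},\qquad r_n^+\asymp\left(\frac{\log\log n}{n}\right)^{H/(2H+\kappa)}.
\]
For an $E_{\max}$ curve ($H=1$) and a density of levels that is positive and finite at zero ($\kappa=1$), the exponent is $1/3$. Steeper curves bring it closer to $1/2$.

\subsection{A numerical example}

Consider a hypothetical trial with $l$, $J=1$ and $q=16$ fixed in advance, and $\alpha=0.025$. The standard-dose arm has 200 infections, of which $N_{00}=120$ fall in $B_0$ and $N_{02}=80$ fall in $B_2$. The higher-dose arm has $N_{10}=24$ infections in $B_0$. Raising the dose thus reduced risk about fivefold in $B_0$, and the levels in $B_2$ are at least as high as those raised levels. By the Chu--Vandermonde identity,
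\[
U_{l,1,16}=120^{[16]}\sum_{s=0}^{16}\binom{16}{s}80^{[s]}\,24^{[-s]}=\frac{120^{[16]}\,120^{[16]}}{40^{[16]}},
\]
and $(0.025\,U_{l,1,16})^{1/16}\approx311.9$. With 97.5\% confidence, a placebo arm of the same size would therefore have had at least 311 expected infections. With counts one quarter as large and $q=8$, the corresponding bound is about 49, against 50 infections observed on the standard dose. In this example, a useful bound requires hundreds of infections.

\section{Discussion}

We have shown that a counterfactual placebo incidence can be obtained from a randomized comparison of two active doses. The design replaces assumptions about external populations with an assumption about pharmacology, and it leaves the relation between adherence and risk unrestricted. The resulting bound can be used alone, or as an internal check on an external counterfactual.

The pharmacological assumption is substantive. Coverage can fail if participants with higher measured levels are harder to protect, or if measurement error exceeds the allowance in Result~\ref{res:robust}(b). Error may be considerable when the time of infection is uncertain. A third dose $a^2$ would make the model testable, since (\ref{eq:mu}) implies $(d\mu_2/d\mu_1)(x)=(d\mu_1/d\mu_0)(x+1)$. The Antibody Mediated Prevention trials randomized two antibody doses and placebo and measured viral sensitivity \citep{corey2021}, so they offer a setting in which the approach could be checked against a real placebo arm.

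The design also needs a safe higher dose and enough breakthrough infections at low levels. It is better suited to partially effective or adherence-dependent controls than to agents with almost no breakthrough infections. Result~\ref{res:lower} shows that the need for such infections is shared by every placebo-free dosing design under our assumptions.

Our optimality statements hold up to constants, which we have not optimized, and they are restricted to $\cP_K$. For other distributions of drug level, such as the lognormal, we prove coverage, consistency and the lower limit in Result~\ref{res:lower}(a), but no matching rate. We report no simulation study. Choosing the dose ratio and the weights in (\ref{eq:L}) for a particular trial would require one.

\appendix

\section{Derivation of the Identification Result}\label{app:id}

\paragraph{Bounds on a single term.}
By (\ref{eq:mu}) and the monotonicity of $f$, for $j\ge0$ and $z\in\{0,1\}$,
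\begin{equation}\label{eq:bin}
f(x_{j+1}+z)\,m(B_j)\le\mu_z(B_j)\le f(x_j+z)\,m(B_j).
\end{equation}
Clearly $F_{-1}\le m(B_{-1})$. Let $i\ge0$. If a bin indexed by $\Gamma(i)\cup\{i\}$ has zero mass, then $F_i=0$. Otherwise, let $i^\circ$ be the smallest element of $\Gamma(i)\cup\{i\}$. Since $x_{j+1}+1=x_{j+J+1}$,
\[
F_i\le m(B_i)f(x_i)\prod_{j\in\Gamma(i)}\frac{f(x_j)}{f(x_{j+J+1})}=m(B_i)f(x_{i^\circ})\le m(B_i).
\]
This proves the first part of Result~\ref{res:id}. The other sides of (\ref{eq:bin}), with $x_j+1=x_{(j+J+1)-1}$, give
\begin{equation}\label{eq:D}
F_i\ge m(B_i)e^{-D_i},\qquad
D_i=g(x_{i^\circ+1})+\sum_{\substack{j\in\Gamma(i)\cup\{i\}\\ j\ne i^\circ}}\{g(x_{j+1})-g(x_{j-1})\}.
\end{equation}
Note that $i^\circ\le J$, so $x_{i^\circ+1}\le l+2$.

\paragraph{Passage to the limit.}
Under Assumption~\ref{as:range}, (\ref{eq:D}) holds for every bin with $x_i<b$. Fix an integer $l<b$. Take a non-integer $x\in(l,b)$ such that $g$ is continuous at $x-k$ for every integer $k\ge0$. This excludes only countably many points of $(l,b)$, which have $m$-measure zero.

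Let $i=i(x,J)$ index the bin containing $x$, and let $k_0=\lfloor x-l\rfloor$. For large $J$, the set $\Gamma(i)$ has $k_0$ elements. For $j=i-k(J+1)$ with $0\le k\le k_0$, the points $x_{j\pm1}$ tend to $x-k$ as $J\to\infty$. Hence $D_i\to g(x-k_0)\le g(l+1)$. By Fatou's lemma,
\[
\liminf_{J\to\infty}F_{l,J}\ge\mu_0(B_{-1})+f(l+1)\,m\{[l,b)\}\ge f(l+1)\,\lambda_P.
\]
Letting $l\to-\infty$ proves the formula. Any other model with the same $(\mu_0,\mu_1)$ also satisfies Assumption~\ref{as:range}, so it has the same $\lambda_P$. \hfill$\square$

\paragraph{Proof of Remark~\ref{rem:needed}.}
With one dose, the pair $m=\mu_0$, $f\equiv1$ reproduces the data. Without Assumption~\ref{as:curve}, take $m=\mu_0$ and, given $X=x$, let $T=\infty$ with probability $\rho(x)$ and $T=x+1/2$ otherwise, where $\rho(-\infty)=1$. This reproduces both arms. In both cases $\lambda_P=\lambda_A$.

For the remaining claims, suppose $m(\R)>0$ and fix $t\in(\lambda_P,1)$. Choose $\eta>0$ with $m(\{-\infty\})+e^\eta m(\R)\in(t,1)$. On $[x_*,\infty)$, multiply $m$ by $e^\eta$ and $f$ by $e^{-\eta}$. This leaves $\mu_0$ unchanged and alters $\mu_1$ only on $[x_*-1,x_*)$. The laws of the trial data therefore differ by at most $nM(x_*)$ in total variation, while the new placebo incidence exceeds $t$ for all sufficiently small $x_*$.

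If positive levels are bounded away from zero, the two laws coincide for small $x_*$. In general, letting $x_*\to-\infty$ shows that an upper bound with coverage $1-\alpha$ exceeds $t$ with probability at least $1-\alpha$ under the original law. \hfill$\square$

\section{Technical Details for the Confidence Bound}\label{app:cover}

\paragraph{Coverage.}
Let $p_c=\pi\mu_z(B_j)$ for $c=(z,j)$. Fix a tuple $(i_1,\dots,i_q)$ and put $s_c=\sum_te_c(i_t)$. Since $\sum_ce_c(i)=1$ for every $i$, we have $\sum_cs_c=q$.

If the tuple involves a bin with $\mu_0(B_j)=0$, then $s_{(0,j)}\ge1$ and $N_{0j}=0$ almost surely, so its summand in (\ref{eq:U}) vanishes. Otherwise every cell with $s_c\ne0$ has $p_c>0$. Pool all other outcomes into a cell $*$. The counts are multinomial, so
\begin{align*}
\E\prod_cN_c^{[s_c]}
&=n^{[q]}\prod_cp_c^{s_c}\ \sum\frac{(n-q)!}{N_*!\prod_c(N_c-s_c)!}\,p_*^{N_*}\prod_cp_c^{N_c-s_c}\\
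&\le n^{[q]}\prod_cp_c^{s_c}=n^{[q]}\prod_{t=1}^q\pi F_{i_t}.
\end{align*}
Here the sum is over counts with total $n$ and $N_c\ge\max(s_c,0)$. Its terms are distinct probabilities of a multinomial distribution with $n-q$ trials, so it is at most one. Summing over tuples gives
\begin{equation}\label{eq:moment}
\E\,U_{l,J,q}\le n^{[q]}(\pi F_{l,J})^q\le n^{[q]}(\pi\lambda_P)^q.
\end{equation}
If $\lambda_P=0$, then $L=0$ almost surely. Otherwise Markov's inequality gives, for $t>0$,
\begin{equation}\label{eq:markov}
\Pr\{L_{l,J,q}(\alpha)>t\}\le\alpha(\lambda_P/t)^q.
\end{equation}
Taking $t=\lambda_P$ and applying a union bound over the weights proves coverage.

\paragraph{A lower tail bound.}
Fix $(l,J,q)$ and a finite nonempty set $I$ of indices with $F_i>0$. Define
\[
F^I=\sum_{i\in I}F_i,\qquad w_c=\sum_{i\in I}|e_c(i)|\frac{F_i}{F^I},\qquad \nu_c=np_c,\qquad
\overline Q=\sum_c\frac{q^2w_c^2+qw_c}{\nu_c}.
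\]
Here and below, sums, products and minima over $c$ are restricted to cells with $w_c>0$.

\begin{lemma}\label{lem:tail}
Let $\beta\in(0,1)$. Suppose that $\sum_ce^{-\nu_c/8}\le\beta/8$ and $\overline Q\le\beta\min_c\nu_c/128$. Then, with probability at least $1-\beta$,
\[
L_{l,J,q}(\alpha)\ge F^I\exp\left\{-\frac{1+32\overline Q/\beta+\log(1/\alpha)}{q}\right\}.
\]
\end{lemma}

\noindent\emph{Proof.}
Independently of the data, draw $i_1,\dots,i_q$ independently from $I$ with probabilities $F_i/F^I$. Put
\[
s_c=\sum_te_c(i_t),\qquad R=\prod_c\frac{N_c^{[s_c]}}{\nu_c^{s_c}}.
\]
All summands in (\ref{eq:U}) are nonnegative, and $\prod_c\nu_c^{e_c(i)}=n\pi F_i$. Therefore
\begin{equation}\label{eq:UR}
U_{l,J,q}\ge(n\pi F^I)^q\,\E(R\mid\text{data}).
\end{equation}

Let $Q=\sum_cs_c^2/\nu_c$ and $\xi_c=N_c/\nu_c-1$. The exponents of a given cell never change sign, so $|s_c|$ is binomial with parameters $(q,w_c)$. It follows that $\E Q\le\overline Q$.

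For constants $h_c$, multinomial counts satisfy $\mathrm{Var}(\sum_ch_cN_c)\le\sum_ch_c^2\nu_c$. Conditioning on the $s_c$, and using $|s_c|\le s_c^2$, we obtain
\[
\E\Big(\sum_cs_c\xi_c\Big)^2\le\overline Q,\qquad \E\sum_c|s_c|\xi_c^2\le\overline Q.
\]
Chernoff's bound gives $\Pr(\xi_c<-1/2)\le e^{-\nu_c/8}$. Put $y=8\overline Q/\beta$. By Markov's inequality and the first hypothesis, the following four statements hold together with probability at least $1-\beta/2$:
\[
Q\le y,\qquad \Big|\sum_cs_c\xi_c\Big|\le y^{1/2},\qquad \sum_c|s_c|\xi_c^2\le y,\qquad \min_c\xi_c\ge-1/2.
\]
On this event, the second hypothesis gives $s_c^2\le y\nu_c\le\nu_c^2/16$, so $|s_c|\le N_c/2$.

For $N\ge1$ and $|s|\le N/2$ we have $N^{[s]}\ge N^se^{-s^2/N}$. For $s\ge0$ this follows from $1-t\ge e^{-2t}$ on $[0,1/2]$, and for $s<0$ it follows from $1+t\le e^t$. Also, $|\log(1+\xi)-\xi|\le\xi^2$ for $\xi\ge-1/2$. Hence, on the same event,
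\[
\log R\ge\sum_cs_c\log(1+\xi_c)-2Q\ge-y^{1/2}-3y\ge-\tfrac14-4y.
\]
By Markov's inequality again, with probability at least $1-\beta$ the data are such that this event has conditional probability at least $1/2$. For such data,
\[
\E(R\mid\text{data})\ge\tfrac12e^{-1/4-4y}\ge e^{-1-4y}.
\]
Combining this with (\ref{eq:UR}) and $n^{[q]}\le n^q$ proves the lemma. \hfill$\square$

\paragraph{Consistency.}
Fix $\epsilon>0$. By Result~\ref{res:id}, there are an integer $l$, a power of two $J$ and a finite set $I$ with $F^I>\lambda_P-\epsilon$. Take $q=2^{u_n}$, which is of order $n^{1/2}$. Each $\nu_c$ is proportional to $n$, so $\overline Q=O(1)$. Also $\log(1/\omega_{l,J,q})=O(\log\log n)$. Lemma~\ref{lem:tail} applies for every $\beta$ once $n$ is large, and it gives $\Pr(L>\lambda_P-2\epsilon)\to1$.

In the other direction, (\ref{eq:markov}) gives
\[
\Pr\{L>(1+\epsilon)\lambda_P\}\le\alpha\sum_{v\ge0}\omega(v-u_n)(1+\epsilon)^{-2^v},
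\]
which tends to zero by dominated convergence. This completes the proof of Result~\ref{res:cover}. \hfill$\square$

\paragraph{Computation.}
For a residue class modulo $J+1$, let $j_1<\dots<j_p$ be its nonnegative members that precede its first member with $N_{0j}=0$. Set $H_{p+1}(s)=1\{s=0\}$, and for $k=p,\dots,1$ and $0\le s\le q$ set
\[
H_k(s)=N_{0j_k}^{[s]}\sum_{s'=0}^s\frac{N_{1j_k}^{[-s']}\,H_{k+1}(s')}{(s-s')!}.
\]
Here $s$ and $s'$ count the tuple entries in this class that are at least $j_k$ and greater than $j_k$, respectively. Then $U_{l,J,q}$ equals $q!$ times the coefficient of $t^q$ in the product of $(1+t)^{N_{0,-1}}$ and the polynomials $\sum_sH_1(s)t^s$ of the $J+1$ classes.

\section{Technical Details for the Precision of the AC-DR Design}\label{app:upper}

We prove Result~\ref{res:upper}. Throughout, $C$ denotes a constant that depends only on $(K,\pi,\alpha,\beta)$ and may change from line to line. Integrating (\ref{eq:reg}) gives
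\begin{equation}\label{eq:growth}
e^{t/K}\le M(x+t)/M(x)\le e^{Kt}\qquad(t\ge0,\ x+t\le b).
\end{equation}
Fix an integer $l\le b-2$, and put $d=\log(e+|l|)$ and $n_l=nM(l)$. We first show that, with probability at least $1-\beta$,
\begin{equation}\label{eq:claim}
\lambda_P-L\le C\{g(l+2)+(d/n_l)^{1/2}\}.
\end{equation}
Since $\lambda_P-L\le1$, we may assume that $n_l/d$ exceeds a sufficiently large constant.

\paragraph{Choice of bins and moment order.}
Let $J$ be the largest power of two with $dJ^2\le n_l$, and let $q$ be the smallest power of two with $q\ge dJ$. Then $J$ is large,
\[
1/J\le2(d/n_l)^{1/2},\qquad J\le q\le2dJ\le n.
\]
Since $n_l\ge1$, (\ref{eq:growth}) gives $|l|\le C\log n$. This is at most $n$, because $n\ge n_l$ is large. The triple $(l,J,q)$ therefore appears in (\ref{eq:L}).

By (\ref{eq:growth}), $M(l)\ge e^{-K|l|}/C$. Thus $\log_2J$ and $\log_2q$ both lie within $C(1+|l|)$ of $u_n$, and
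\begin{equation}\label{eq:weight}
\log(1/\omega_{l,J,q})\le Cd.
\end{equation}

Let $I$ consist of $-1$ and all $i\ge0$ with $x_{i+1}\le b$. For $i\in I$ with $i\ge0$, (\ref{eq:reg}) and (\ref{eq:growth}) give
\[
\frac{M(l)\,e^{i/(KJ)}}{KJ}\le m(B_i)\le\frac{K\,M(x_{i+1})}{J}.
\]
Successive bins in a chain are more than one unit apart. Hence, for every $j\ge0$,
\begin{equation}\label{eq:chainmass}
\sum_{i\in I:\ j\in\Gamma(i)\cup\{i\}}m(B_i)\le\frac KJ\sum_{k\ge0}e^{-k/K}\le\frac CJ.
\end{equation}

\paragraph{Approximation error.}
The bins in $I$ omit mass at most $K/J$ near $b$, and $m(B_{-1})-F_{-1}\le g(l)$. Using (\ref{eq:D}), $1-e^{-t}\le t$ and (\ref{eq:chainmass}), we find
\[
\sum_{i\in I,\,i\ge0}\{m(B_i)-F_i\}\le g(l+2)+\frac CJ\sum_{j\in I,\,j>J}\{g(x_{j+1})-g(x_{j-1})\}.
\]
The last sum is at most $2g(b)\le2\log K$. Therefore
\begin{equation}\label{eq:bias}
\lambda_P-F^I\le2g(l+2)+C/J.
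\end{equation}

\paragraph{Sampling error.}
Every ratio in (\ref{eq:F}) is at least one, so $F^I\ge f(b)M(b-1)\ge1/C$. Consider a cell $c=(z,j)$ with $j\ge0$ and $w_c>0$. From $F_i\le m(B_i)$ and (\ref{eq:chainmass}), we have $w_c\le C/J$. Such a cell also has $x_{j+1}+z\le b$, so (\ref{eq:bin}) gives
\[
\nu_c\ge\frac{n_l\,e^{j/(KJ)}}{CJ}.
\]
The cell $(0,-1)$ has $w_c\le1$ and $\nu_c\ge n_l/C$. It follows that
\[
\min_c\nu_c\ge\frac{n_l}{CJ}\ge\frac{dJ}{C},\qquad
\sum_c\frac1{\nu_c}\le\frac{CJ^2}{n_l}\le C,\qquad
\overline Q\le\frac{C(q^2+qJ)}{n_l}\le Cd.
\]
Moreover, $\sum_ce^{-\nu_c/8}\le128\sum_c\nu_c^{-2}\le C/J$. Both hypotheses of Lemma~\ref{lem:tail} therefore hold when $J$ exceeds a sufficiently large constant. The lemma and (\ref{eq:weight}) give, with probability at least $1-\beta$,
\[
L\ge F^Ie^{-Cd/q}\ge F^I-C/J.
\]
Together with (\ref{eq:bias}), this proves (\ref{eq:claim}).

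\paragraph{Conclusion.}
Given $x\le b$, take $l=\lfloor x\rfloor-2$. Then
\[
g(l+2)\le g(x),\qquad M(l)\ge e^{-3K}M(x),\qquad d\le C\log(e+|x|).
\]
Choosing $x$ to attain the infimum defining $r_n^+$ within a factor of two gives $\lambda_P-L\le Cr_n^+$.

It remains to compare with $r_n$. If $r_n>1$, the second bound in Result~\ref{res:upper} is trivial. Otherwise choose $x$ to attain (\ref{eq:r}) within a factor of two. We may take $x\le b$, because $M$ is constant above $b$. Then $M(x)\ge1/(4n)$, so $|x|\le C\log n$ by (\ref{eq:growth}). Hence $r_n^+\le C(\log\log n)^{1/2}r_n$. \hfill$\square$

\section{Technical Details for the Limits of Placebo-Free Designs}\label{app:lower}

The assignment rule is the same under all laws, so the likelihood ratio of the trial data is a product of one-participant likelihood ratios. Suppose that $\ell$ and $\ell'$ are two such ratios against a common law, and that $\E(\ell\ell'\mid\text{assignment})\le1+h$ for every assignment. Successive conditioning then bounds the expected product of the two full likelihood ratios by $(1+h)^n\le e^{nh}$. We also use the standard inequality $\mathrm{TV}\le\frac12(\chi^2)^{1/2}$ between total variation distance and chi-square divergence. All laws compared below share the same $\lambda_E$, so arm $E$ contributes a ratio of one.

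\paragraph{Proof of Result~\ref{res:lower}(a).}
Write $r=r_n(P)$, $\eta=r/4$ and $S=\{x\in\R:g(x)<r\}$. The set $S$ is a left half-line or all of $\R$. By (\ref{eq:r}), each $x\in S$ has $M(x)\le1/(nr^2)$. Hence $m(S)\le1/(nr^2)$.

Define $P'$ by keeping the atom of $m$ at $-\infty$ and setting
\[
m'=e^{-\eta}m\ \text{ on }\R,\qquad f'=\min(1,e^\eta f).
\]
This law satisfies Assumptions~\ref{as:design} and~\ref{as:curve}, and
\[
\lambda_P'=\lambda_P-m(\R)(1-e^{-\eta}).
\]
On $\R$, for any dose $a^z$ with $z\ge0$,
\[
\mu_z'(dx)=\min\{e^{-\eta},f(x+z)\}\,m(dx).
\]
Thus $d\mu_z'/d\mu_z$ lies in $[e^{-\eta},1]$, and it equals one outside $S$. The probability of remaining uninfected is at least $1/2$ under $P$ and changes by at most $\eta\,m(S)$. The one-participant chi-square divergence is therefore at most
\[
\eta^2m(S)+2\eta^2m(S)^2\le2\eta^2m(S)\le\frac1{8n}.
\]
The laws of the trial data differ in total variation by at most $\frac12(e^{1/8}-1)^{1/2}<1/5$. Validity under $P'$ now gives $P(\widetilde L\le\lambda_P')\ge1-\alpha-1/5$. \hfill$\square$

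\paragraph{Proof of Result~\ref{res:lower}(b).}
Let $P_0$ have $f\equiv1$, and let $m_0$ have density $e^x/4$ on $(-\infty,0]$ and no other mass. Its placebo incidence is $1/4$. Put $R=\lfloor(\log n)/4\rfloor$. For $j=R+1,\dots,2R$, define $P^{(j)}$ by
\[
\epsilon_j=\left(\frac{e^j\log R}{n}\right)^{1/2},\qquad g_j(x)=\epsilon_j1\{x\ge-j\},\qquad m_j=e^{g_j}m_0.
\]
Since $\max_j\epsilon_j\to0$, these laws belong to $\cP_4$ for large $n$. The placebo incidence under $P^{(j)}$ is at least $1/4+\epsilon_j/8$. Letting $x$ increase to $-j$ in (\ref{eq:r}) gives
\[
r_n(P^{(j)})\le2(e^j/n)^{1/2}=\frac{2\epsilon_j}{(\log R)^{1/2}}.
\]

Under dose $a^z$, the likelihood ratio $\ell_j$ of $P^{(j)}$ against $P_0$ equals $e^{-\epsilon_j}$ for a case with $X\in[-j-z,-j)$, and one for any other case. For an uninfected participant it lies in $[1,1+\epsilon_je^{-j}/3]$. Consequently, for every assignment,
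\begin{align*}
\E_0(\ell_i\ell_j)-1&=\E_0\{(\ell_i-1)(\ell_j-1)\}\\
&\le\epsilon_i\epsilon_j\left\{\frac{e^{-\max(i,j)}}4+\frac{e^{-i-j}}{12}\right\}
\le\frac{\log R}{3n}\,e^{-|i-j|/2}.
\end{align*}
The uniform mixture of the $R$ laws of the trial data therefore has chi-square divergence from $P_0$ at most
\[
\frac1{R^2}\sum_{i,j}\exp\left(\frac{\log R}{3}\,e^{-|i-j|/2}\right)-1.
\]
Pairs with $|i-j|\le R^{1/3}$ form a fraction at most $3R^{-2/3}$ of all pairs, and each of their terms is at most $R^{1/3}$. The remaining terms tend uniformly to one. The divergence thus tends to zero.

Validity under $P_0$ now implies that $P^{(j)}(\widetilde L\le1/4)\ge1-\alpha-o(1)$ for some $j=j(n)$. On this event,
\[
\lambda_P-\widetilde L\ge\frac{\epsilon_j}8\ge\frac{(\log R)^{1/2}}{16}\,r_n(P^{(j)}).
\]
Since $\log R\sim\log\log n$, the result follows. \hfill$\square$

\section{Derivation for the RAE Hypothesis in the AC-DR Design}\label{app:rae}

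We prove Result~\ref{res:rae}. The Clopper--Pearson limits are valid conditionally on the arm sizes, with the trivial limits used for an empty arm. All three confidence statements therefore hold together with probability at least $1-\alpha$. On that event, (\ref{eq:test}) implies $\Delta>0$, which proves the claim on type-1 error. Under Assumption~\ref{as:range} all three limits are consistent, so the power tends to one.

On $\cP_K$ we have $\lambda_P\ge\lambda_A\ge K^{-2}$ and $r_n^+\ge n^{-1/2}$. By Hoeffding's inequality, the Clopper--Pearson limits lie within $Cn^{-1/2}$ of their targets with probability at least $1-\beta/2$. Apply Result~\ref{res:upper} with $\alpha/3$ and $\beta/2$. With probability at least $1-\beta$,
\[
\left(\frac L{\lambda_P}\right)^{1-\gamma}\left(\frac{\lambda_A^L}{\lambda_A}\right)^\gamma
\ge\min\left(\frac L{\lambda_P},\frac{\lambda_A^L}{\lambda_A}\right)\ge1-Cr_n^+
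\]
and $\lambda_E^U\le\lambda_E+Cr_n^+$. This proves (a), after enlarging $C$.

For (b), use the law $P'$ from Appendix~\ref{app:lower}. It has the same $\lambda_E$, it has $\lambda_A'\le\lambda_A$, and $\lambda_P-\lambda_P'\ge\min(r_n,1)/(5K)$. By concavity of $t\mapsto t^{1-\gamma}$,
\[
\Delta'\le\Delta-(1-\gamma)\left(\frac{\lambda_A}{\lambda_P}\right)^\gamma(\lambda_P-\lambda_P')
\le\Delta-\frac{(1-\gamma)\min(r_n,1)}{5K^3}.
\]
If $\Delta\le\min(r_n,1)/C$ with $C\ge5K^3/(1-\gamma)$, then $P'$ satisfies $H_0$. The total variation bound of $1/5$ completes the proof. \hfill$\square$

\section{Technical Details for Robustness}\label{app:robust}

We prove Result~\ref{res:robust}. The derivation of (\ref{eq:moment}) uses three facts: the counts are multinomial, $\mu_0(B_j)>0$ implies $\mu_1(B_j)>0$, and $F_{l,J}$ does not exceed the target. The first two hold in each case, so it remains to check the third. The term $F_{-1}$ is bounded as before, and we need only consider terms with $i\ge0$ and $F_i>0$.

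\paragraph{Heterogeneous protection.}
Now $\mu_z(dx)=f(x+z\mid x)\,m(dx)$. Let $x\in B_i$, $j\in\Gamma(i)$ and $y\in B_j$. Then $y\le x$ and $x_j\le y<y+1\le x_{j+J+1}$, so
\[
\frac{f(x_{j+J+1}\mid x)}{f(x_j\mid x)}\le\frac{f(y+1\mid x)}{f(y\mid x)}\le\frac{f(y+1\mid y)}{f(y\mid y)}.
\]
Averaging over $y\in B_j$ with respect to $\mu_0$ shows that the left side is at most $\mu_1(B_j)/\mu_0(B_j)$. Multiplying over the chain gives
\[
\prod_{j\in\Gamma(i)}\frac{\mu_0(B_j)}{\mu_1(B_j)}\le\frac{f(x_{i^\circ}\mid x)}{f(x_i\mid x)}\le\frac1{f(x\mid x)}.
\]
Integrating over $x\in B_i$ with respect to $\mu_0$ yields $F_i\le m(B_i)$.

\paragraph{Measurement error.}
Let $m^*(B)=\Pr(Y^P=1,X^*\in B)$, and let $\mu_z$ now refer to recorded levels. The element that follows $j$ in a chain is $j'=j+J+1+\lceil2\delta J\rceil$, and $x_{j'}-\delta\ge x_{j+1}+1+\delta$. Hence
\[
\mu_0(B_j)\le f(x_j-\delta)\,m^*(B_j),\qquad \mu_1(B_j)\ge f(x_{j'}-\delta)\,m^*(B_j).
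\]
The product telescopes as in Appendix~\ref{app:id}, giving $F_i\le m^*(B_i)$. The total mass of $m^*$ is $\lambda_P$.

\paragraph{Repeated exposures.}
The incidence of first infections is
\[
\mu_z(B)=\E\sum_k1\{X_k\in B\}\,f(X_k+z)\prod_{k'<k}\{1-f(X_{k'}+z)\}.
\]
Define
\[
m(B)=\E\sum_k1\{X_k\in B\}\prod_{k'<k}\{1-f(X_{k'})\}.
\]
Then $\mu_0(dx)=f(x)\,m(dx)$. Since $1-f(x+1)\ge1-f(x)$, we also have $\mu_1(dx)\ge f(x+1)\,m(dx)$. These are the only relations used in Appendix~\ref{app:id} to show that $F_i\le m(B_i)$. The total mass of $m$ is at most the expected number of exposures. \hfill$\square$

\end{document}
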